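\documentclass[a4paper,UKenglish]{lipics-v2021}
\usepackage{amsmath,amssymb}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\Ex}{\mathbb{E}}
\title{Optimal and Near-Optimal Randomised Strategies for the Canadian Traveller Problem}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\keywords{Canadian Traveller Problem, competitive analysis, randomisation, minor-free graphs}

\begin{document}
\maketitle

\begin{abstract}
In the Canadian Traveller Problem, a traveller goes from $s$ to $t$ in a weighted graph with $n$ vertices. The map marks $u$ edges as uncertain. At most $k$ of them are blocked, and the status of an edge is only seen from its endpoints. With no bound on the number of blocked edges, deterministic strategies have competitive ratio about $2u$, or $2n$, whereas the lower bound for randomised strategies is half of that.

We prove that this lower bound is asymptotically tight in planar graphs, and in all graphs excluding a fixed minor. The optimal randomised ratio there is $n+o(n)$, and it is $u+o(u)$ as soon as $u$ exceeds a polylogarithmic threshold. The same strategy has the asymptotically optimal ratio $k+o(k)$ whenever $k\gg n^{2/3}$.

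In arbitrary graphs, we obtain the ratio $1.255\min(u,n)+4$. If an upper bound $T$ on the length of a shortest open path is given, we reach $t$ with expected cost at most $(\min(u,n)+3)T$, which is optimal up to an additive $O(T)$.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

A traveller faces several equally long roads to their destination, and all but one are closed near the end. With a predictable strategy, they find the open road last. By trying the roads in random order, they avoid half of the closed ones on average. This paper asks whether the same factor of two can be saved in a network whose roads cross.

The difficulty is that there is no longer a list of alternatives to shuffle. One blocked edge lies on many routes, so trying routes at random may lead to it almost surely. Moreover, routes have different lengths, and the traveller does not know how long the open one is. We give two strategies that deal with both issues by means of random clocks, whose rates depend on distances.

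\subsection{Related Work}

The Canadian Traveller Problem (CTP) goes back to Papadimitriou and Yannakakis~\cite{PY}. In their model, the map shows which edges are uncertain, and any number of these may fail. Deciding whether a given ratio is achievable is PSPACE-complete. The version with at most $k$ blocked edges is due to Bar-Noy and Schieber~\cite{BS}. Bellitto, Cohen, Escoffier, Nguyen and Rabie~\cite{BCENR} carried it over to temporal graphs, and proved that the static game with a maximal travel time is NP-hard already for $k=4$. These results motivate the search for simple strategies with the best possible guarantee.

Westphal~\cite{W} showed that the optimal deterministic ratio is $2k+1$, and that randomised strategies cannot go below $k+1$. The latter value is attained on graphs made of disjoint paths~\cite{BW,SS}. Demaine, Huang, Liao and Sadakane~\cite{DHLS} improve on $2k+1$ by a vanishing factor in polynomial time, and give a pseudo-polynomial strategy of ratio $(1+\sqrt2/2)k+O(1)\approx1.707k$. We know of no smaller published coefficient, even for planar graphs or with $k$ replaced by $u$ or $n$. Deterministic ratios sublinear in $k$ are known for unit-weighted outerplanar graphs~\cite{outer} and unit-weighted solid grids~\cite{grids}.

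Angelopoulos, D\"urr and Lidbetter~\cite{ADL} obtained a tight randomised bound in terms of the number of vertices for expanding search, where the graph is fully known and only the target is hidden. Our rates in Section~\ref{sec:minor} are close in spirit to square-root biased sampling~\cite{Press}, and the decomposition used there is Frederickson's~\cite{Fred}.

\section{Definitions and Contributions}

\subsection{Preliminaries}

\begin{definition}[Canadian Traveller Problem]
Traveller knows an undirected graph $G=(V,E)$ with $n$ vertices and positive edge lengths, two distinct vertices $s$ and $t$, and a set $U\subseteq E$ of $u$ \emph{uncertain} edges. The other edges are \emph{safe}. A hidden set $F\subseteq U$ of at most $k$ edges is \emph{blocked}, and the other edges are \emph{open}. Some open path joins $s$ to $t$. Traveller starts at $s$, walks along open edges, and learns the status of an edge on visiting one of its endpoints. The \emph{cost} is the distance walked until $t$ is reached.
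\end{definition}

The usual $k$-CTP is the case $U=E$, and the problem without a bound is the case $k=u$. Throughout, $P$ is a shortest open path from $s$ to $t$, and $\opt$ is its length.

\begin{definition}[Competitive ratio]
A randomised strategy has \emph{ratio} $c$ if its expected cost is at most $c\cdot\opt$ for every admissible set $F$, fixed before the random choices are made.
\end{definition}

We recall the lower bound of~\cite{W}. Join $s$ to $v_1,\dots,v_u$ by safe edges of length $1$, and join each $v_i$ to $t$ by an uncertain edge of negligible length. Leave exactly one uncertain edge open. A deterministic strategy can be made to pay $2u-1$. If the open edge is uniformly random, every strategy pays at least $u$ on average, even if it knows $\opt$. This graph is planar and satisfies $u=k+1=n-2$.

\subsection{Disjoint Paths versus General Graphs}\label{sec:example}

In the graph above, block all the edges $v_it$. Add a vertex $w$, joined to $s$ by an edge of length $3/5$ and to each $v_i$ by an edge slightly shorter than $2/5$. Add also a path $w,v_0,t$, whose edges have length $2/5$ and negligible length. The new edges are uncertain and open, so $\opt\approx1$.

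Suppose that Traveller tries the neighbours of $s$ in uniformly random order, and explores from $w$ by nearest vertex first. They pay $2$ for half of the vertices $v_i$ and about $4/5$ for the other half, hence about $7u/5$ in total. Thus the right first move may be followed by a second expensive search. Both of our strategies pay for this search by trying nearer places at a higher rate.

\subsection{Contributions}

Let $N=\min(u,n-2)$. Section~\ref{sec:general} treats arbitrary graphs. Given a bound $T\ge\opt$, the optimal expected cost is $(N+O(1))T$. Without such a bound, we obtain the ratio $1.255N+4$.

Section~\ref{sec:minor} treats graphs excluding a fixed minor. There we reach the optimal coefficient $1$ without any knowledge of $\opt$. Moreover, only the edges that are really blocked count in the leading term.

\begin{center}
\begin{tabular}{llll}
\hline
Graphs & Benchmark & Lower bound~\cite{W} & This paper\\
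\hline
arbitrary & given $T\ge\opt$ & $N$ & $N+3$\\
arbitrary & $\opt$ & $N$ & $1.255N+4$\\
planar, minor-free & $\opt$ & $n-2$ & $n+O(n^{23/24})$\\
planar, minor-free & $\opt$ & $k+1$ & $k+O(k^{7/8}n^{1/12}+n^{2/3})$\\
\hline
\end{tabular}
\end{center}

Corollary~\ref{cor:u} replaces $n$ by $u$ in the last row, in a slightly weaker form. Two gaps remain. We do not know whether $1.255$ can be lowered to $1$, and we do not settle the randomised $k$-CTP when $k$ is small compared with the number of uncertain edges.

\section{CTP in Arbitrary Graphs}\label{sec:general}

\begin{theorem}\label{th:general}
In every graph, and for any number of blocked edges:
\begin{enumerate}
\item if Traveller is given $T\ge\opt$, a randomised strategy has expected cost at most $(N+3)T$;
\item without this information, a randomised strategy has ratio $\gamma(N+1)+2$, where $\gamma=\frac{13}3-\frac{16}{3\sqrt3}<1.255$.
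\end{enumerate}
\end{theorem}

\subsection{The Strategy}

We define $N+1$ sets of vertices, called \emph{sites}. If $N=u$, they are $\{t\}$ and, for each uncertain edge, the pair of its endpoints. Otherwise, they are the singletons $\{v\}$ with $v\ne s$. A site is \emph{fresh} if none of its vertices has been visited.

The \emph{known graph} consists of the safe edges and of the open edges having a visited endpoint. Let $d(v,\sigma)$ be the distance in this graph from $v$ to the nearest vertex of the site $\sigma$. The \emph{label} $L_\sigma=d(s,\sigma)$ never increases.

\begin{lemma}\label{lem:site}
Suppose that $t$ is unvisited, and let $Q$ be an open path from a visited vertex to $t$. Some fresh site has all its vertices on $Q$, and one of them ends a prefix of $Q$ contained in the known graph.
\end{lemma}
\begin{proof}
With the first kind of sites, take the first uncertain edge of $Q$ with no visited endpoint, or $\{t\}$ if there is none. With the second kind, take the first unvisited vertex of $Q$.
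\end{proof}

The strategy depends on a \emph{radius} $R$. To \emph{scan from $v$}, Traveller repeats the following as long as some fresh site satisfies $d(v,\sigma)\le R/2$: choose a fresh site nearest to $v$, walk to it along a shortest known path, and return to $v$.

Traveller first scans from $s$. A fresh site is \emph{active} if $L_\sigma\le R$. Each active site has an independent Poisson clock of rate
\[
\frac1{2L_\sigma-R}.
\]
When it rings, Traveller walks to the nearest vertex $w$ of $\sigma$, scans from $w$, returns to $s$, and scans from $s$. Traveller stops as soon as $t$ is visited. The clocks use a fictitious time, which is suspended while Traveller walks. Whenever they run, every fresh site has $L_\sigma>R/2$, so the rates are well defined.

Each round trip is charged to the site it aims at, which then stops being fresh. Hence each site is charged at most once. The charge is $2L_\sigma$ if its own clock rings, and at most $R$ during a scan.

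\begin{lemma}\label{lem:critical}
Let $\opt\le T\le R$, and suppose that the clocks are running. There is an active site $\sigma^*$, of label $L^*\le T$, with the following property. If its clock rings now, Traveller reaches $t$ before the clocks resume, and meanwhile every other site is charged at most $2(T-L^*)$.
\end{lemma}
\begin{proof}
Let $\sigma^*$ be given by Lemma~\ref{lem:site} for $Q=P$. Every vertex $w$ of $\sigma^*$ lies on $P$, at distance at least $L^*$ from $s$ along $P$. So $L^*\le T\le R$, and the part of $P$ from $w$ to $t$ has length at most $T-L^*<R/2$. Apply Lemma~\ref{lem:site} to this part. As long as $t$ is unvisited, some fresh site is within known distance $T-L^*$ of $w$. Therefore the scan from $w$ continues until $t$ is reached, and each of its trips costs at most $2(T-L^*)$.
\end{proof}

We call $\sigma^*$ the \emph{critical} site. If its clock rings, we count the trip from $s$ to it separately instead of charging it. This happens at most once and costs at most $2T$.

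\subsection{Analysis}

In both parts, every fresh site holds a nonnegative \emph{potential}. The potential becomes $0$ when the site stops being fresh or when $t$ is reached. We show that, for each site, the charge received so far plus the potential is a supermartingale. The expected charge is then at most the initial potential.

\begin{proof}[Proof of Theorem~\ref{th:general}(1)]
Keep $R=T$, and give potential $T$ to every fresh site. Fix a fresh site $\sigma$, and consider its charge plus potential. Three kinds of events can occur.
\begin{itemize}
\item If $\sigma$ is active and not critical, its own clock raises this sum by $2L_\sigma-T$, at rate $1/(2L_\sigma-T)$. This contributes $1$ to the drift.
\item The critical clock lowers the sum by at least $T-2(T-L^*)=2L^*-T$, at rate $1/(2L^*-T)$. This contributes at most $-1$.
\item Any other clock causes a charge of at most $T$, so it cannot raise the sum.
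\end{itemize}
Thus each of the $N+1$ sites has expected charge at most $T$. Adding the last trip gives $(N+3)T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:general}(2)]
Now the radius is the fictitious time itself. It starts at the smallest edge length and grows at unit speed. The integral of $1/(2L_\sigma-R)$ diverges at $R=2L_\sigma$, so almost surely $\sigma$ stops being fresh before then. The inequality $L_\sigma>R/2$ is thus preserved.

The strategy is invariant under scaling, so assume $\opt=1$. For $R\ge1$ we use Lemma~\ref{lem:critical} with $T=1$, and for $R<1$ no site is critical. In particular, $t$ is reached before $R=2$. Define
\[
S(R)=\min(1,2-R),\qquad
\mu(R)=\begin{cases}0&R<1,\\ \frac1{2-R}&R\ge1,\end{cases}\qquad
\omega(R)=\begin{cases}2&R<1,\\ \max(0,4-3R)&R\ge1.\end{cases}
\]
Then $\mu=-S'/S$, the function $\omega$ is nonincreasing, and
\begin{equation}\label{eq:omega}
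2-\mu R\ \le\ \omega/S\ \le\ 2 .
\end{equation}

\emph{The potential.} A fresh site that is not yet active has potential $K=\gamma/S(R)$. A fresh site that became active at radius $a$ satisfies $R<2L_\sigma\le2a$. Its potential is $K=R+Z$, where
\[
Z=\frac1{S(R)\,(2a-R)}\int_R^{2a}(2a-r)\,\omega(r)\,dr .
\]
In both cases $K\ge R$, so the potential pays for any charge made in a scan. At activation, the potential changes from $\gamma/S(a)$ to $g(a)/S(a)$, where
\[
g(a)=aS(a)+\frac1a\int_a^{2a}(2a-r)\,\omega(r)\,dr .
\]
Appendix~\ref{app:g} shows that $g(a)\le\gamma$, so this is not an increase. It remains to add up the effects of the growth of $R$, of the site's own clock, and of the critical clock.

\emph{The critical clock.} Let $R\ge1$. Since $K+R-2\ge0$ and $L^*\le1$, this clock lowers the drift by at least
\[
\frac{K-2(1-L^*)}{2L^*-R}=1+\frac{K+R-2}{2L^*-R}\ \ge\ 1+\frac{K+R-2}{2-R}=\mu K .
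\]
For $R<1$ we have $\mu K=0$. So the critical clock always contributes at most $-\mu K$.

\emph{An inactive site.} Here $K'=\mu K$ and the site has no clock. The drift is at most $0$.

\emph{An active site.} Differentiating gives
\[
K'=1-\frac\omega S+\frac Z{2a-R}+\mu Z .
\]
If the site is not critical, its own clock contributes
\[
\frac{2L_\sigma-K}{2L_\sigma-R}=1-\frac Z{2L_\sigma-R}\ \le\ 1-\frac Z{2a-R}.
\]
The right-hand side is nonnegative, because $Z/(2a-R)\le\omega(R)/(2S(R))\le1$. We may therefore use the same bound for the critical site, for which this term is absent. The three contributions add up to at most
\[
2-\frac\omega S+\mu Z-\mu K=2-\frac\omega S-\mu R,
\]
which is nonpositive by~\eqref{eq:omega}.

Every site starts with potential at most $\gamma$. The expected cost is thus at most $\gamma(N+1)+2$.
\end{proof}

\section{CTP in Minor-Free Graphs}\label{sec:minor}

The previous strategy returns to $s$ after each ring. When the graph has small separators, Traveller can instead keep a small set of bases and search from all of them. Each base reached on $P$ then counts as progress.

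\begin{definition}[Division]
An \emph{$(r,\beta)$-division} is a partition of $E$ into \emph{regions} of at most $r$ edges, with the following property. Call \emph{portals} the vertices $s$ and $t$ and those incident with several regions. There are at most $\beta$ pairs formed by a region and a portal incident with it.
\end{definition}

\begin{theorem}\label{th:division}
Given an $(r,\beta)$-division and $0<\varepsilon\le1/2$, a randomised strategy has ratio
\[
(1+O(\varepsilon))\min(k,n)+O(r+\beta/\varepsilon^{7}).
\]
The constants are absolute, and the strategy needs to know neither $k$ nor $\opt$.
\end{theorem}

\subsection{The Strategy}

Traveller keeps a \emph{map}, initially $G$, from which only blocked edges are deleted. To \emph{try} a path of the map, Traveller follows it as far as possible and returns to its start. The try \emph{succeeds} if it gets to the end. Otherwise it \emph{fails} at some vertex $v$, in front of a blocked edge $f$. Traveller then deletes all blocked edges at $v$ that belong to the region of $f$. A portal is \emph{acquired} if it is $s$ or the end of a successful try.

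The strategy proceeds in rounds. Round $i\ge0$ has \emph{scale} $\Lambda_i=(1+\varepsilon^3)^i\Lambda_0$, where $\Lambda_0\le\opt$ is the distance from $s$ to $t$ in $G$. A round of scale $\Lambda$ has two stages.

\begin{itemize}
\item \emph{Short stage.} While the map has a path of length at most $\varepsilon\Lambda$ from an acquired portal to an unacquired one, try such a path.

\item \emph{Long stage.} Let $A$ be the set of portals acquired before this stage. The \emph{levels} are the numbers $\varepsilon\Lambda(1+\varepsilon)^j$, $j=0,1,\dots$, up to the first one that is at least $\Lambda/\varepsilon^2$. Independently, each region $X$ draws a \emph{threshold} $\theta_X$, which is $0$ or a level, so that for every level $x$,
\[
\Pr[\theta_X\ge x]=p(x):=\varepsilon^3\Lambda^2/x^2\ \le\ \varepsilon .
\]
For each level $x$ in increasing order, each $a\in A$, and each region $X$ with $\theta_X\ge x$, do the following. While the map has a path inside $X$, of length at most $x$, from $a$ to a portal outside $A$ that no try in $X$ has yet reached successfully in this stage, try such a path.
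\end{itemize}

Ties are broken by fixed rules, and the order on $A$ is fixed before the thresholds are drawn. Given $F$ and the state before a long stage, the tries made in $X$ are therefore a prefix of a fixed sequence. The length of this prefix depends only on $\theta_X$.

Traveller moves between acquired portals along the paths of earlier successful tries. One depth-first tour of these paths serves a level. One tour also serves the short stage, if it is extended whenever a portal is acquired. Indeed, once a portal has no short path left to try, it gets no new one during the stage.

Traveller stops on visiting $t$. For the analysis, we let the strategy run until the end of the stage in which $t$ is acquired, which can only increase the cost. Let $\Lambda_*$ be the scale of the last round.

\subsection{Analysis}

Cut $P$ at all its portals. Each resulting \emph{segment} lies in one region. The \emph{remaining} segments are those after the last acquired portal of $P$. Let $y$ be their total length. It starts at $\opt$ and never increases.

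At the start of a long stage, let $\lambda$ be the length of the first remaining segment and let $X^*$ be its region. This segment is open and ends at an unacquired portal, so the short stage ensures $\lambda>\varepsilon\Lambda$. We call the stage \emph{regular} if $\lambda\le\Lambda/\varepsilon^2$. In that case, the least level $\hat\lambda\ge\lambda$ satisfies $\hat\lambda\le(1+\varepsilon)\lambda$. If $\theta_{X^*}\ge\hat\lambda$, the end of the segment is acquired during the stage. We call this event \emph{progress}. It has probability $p(\hat\lambda)$.

\begin{lemma}\label{lem:scale}
$\Ex[\Lambda_*]\le4\,\opt$.
\end{lemma}
\begin{proof}
A long stage with $\Lambda\ge\opt$ is regular. In expectation, it decreases $y$ by at least $\lambda\,p(\hat\lambda)\ge\varepsilon^3\Lambda^2/(4\,\opt)$. Hence the sum of $\varepsilon^3\Lambda^2$ over these stages has expectation at most $4\,\opt^2$. The first scale that is at least $\opt$ is at most $2\,\opt$, and $\Lambda_{i+1}^2-\Lambda_i^2\le3\varepsilon^3\Lambda_i^2$. So $\Ex[\Lambda_*^2]\le4\,\opt^2+12\,\opt^2$.
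\end{proof}

We attribute each failed try to a \emph{culprit}. If $k\le n$, the culprit is the blocked edge $f$ that stopped it. Otherwise, it is the pair formed by the vertex of failure and the region of $f$. In both cases, a culprit belongs to one region and causes at most one failure. A region has at most $2r$ possible culprits, and their total number $M$ is at most $\min(k,n)+\beta$.

The next lemma is where the factor of two is gained.

\begin{lemma}\label{lem:regular}
The expected total cost of the failed tries of regular long stages is at most $\frac{1+\varepsilon}{1-\varepsilon}(M+2r)\,\opt$.
\end{lemma}
\begin{proof}
Fix a possible culprit $c$, in a region $X$. Its potential $\varphi_c$ is $0$ once it has caused a failure. Until then, $\varphi_c$ is the total length of the remaining segments, where those lying in $X$ are counted twice. Potentials never increase. Initially they sum to at most $(M+2r)\,\opt$.

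Condition on the state before a regular long stage. Suppose that $c$ can cause a failure in this stage, and let $x$ be the least value of $\theta_X$ for which it does. The failure then occurs exactly when $\theta_X\ge x$. It occurs at level $x$, so its expected cost is at most $2x\,p(x)$.

If $X\ne X^*$, this failure and progress are independent, and each of them lowers $\varphi_c$ by at least $\lambda$. The expected decrease is at least
\[
\lambda\bigl(p(x)+p(\hat\lambda)-p(x)p(\hat\lambda)\bigr)\ \ge\ (1-\varepsilon)\,\lambda\bigl(p(x)+p(\hat\lambda)\bigr).
\]
If $X=X^*$, each of the two events lowers $\varphi_c$ by at least $2\lambda$. The expected decrease is at least $2\lambda\max(p(x),p(\hat\lambda))$, so the same bound holds. Finally, by the inequality of arithmetic and geometric means,
\[
\hat\lambda\bigl(p(x)+p(\hat\lambda)\bigr)
=\varepsilon^3\Lambda^2\Bigl(\frac{\hat\lambda}{x^2}+\frac1{\hat\lambda}\Bigr)
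\ \ge\ \frac{2\varepsilon^3\Lambda^2}x=2x\,p(x).
\]
Hence the expected cost caused by $c$ in this stage is at most $\frac{1+\varepsilon}{1-\varepsilon}$ times the expected decrease of $\varphi_c$. Sum over stages and culprits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:division}]
Three kinds of cost are not covered by Lemma~\ref{lem:regular}.

\emph{Failures in short stages.} There are at most $M$ of them, each of cost at most $2\varepsilon\Lambda_*$. By Lemma~\ref{lem:scale}, their expected cost is at most $8\varepsilon M\,\opt$.

\emph{Failures in irregular long stages.} Such a stage has $\Lambda<\varepsilon^2\opt$. In it, the expected cost of a culprit is at most $\max_x2x\,p(x)=2\varepsilon^2\Lambda$. The scales below $\varepsilon^2\opt$ sum to at most $2\,\opt/\varepsilon$. The total is at most $4\varepsilon M\,\opt$.

\emph{Successful tries and tours.} Over the whole execution, at most $\beta$ short tries succeed. At most $\beta$ long tries succeed, one per pair of a region and a portal. Up to a round of scale $\Lambda$, each of these paths has length at most $2\Lambda/\varepsilon^2$. A tour thus costs $O(\beta\Lambda/\varepsilon^2)$, and so do all the successful tries of the round. There are $O(\varepsilon^{-1}\log(1/\varepsilon))=O(\varepsilon^{-2})$ levels, which gives $O(\beta\Lambda/\varepsilon^4)$ per round. The scales sum to $O(\Lambda_*/\varepsilon^3)$. By Lemma~\ref{lem:scale}, the expected total is $O(\beta/\varepsilon^7)\,\opt$.

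Adding Lemma~\ref{lem:regular} and using $M\le\min(k,n)+\beta$ proves the theorem.
\end{proof}

\subsection{Consequences}

Fix $h\ge5$. From now on, constants may depend on $h$.

\begin{corollary}\label{cor:n}
In simple $K_h$-minor-free graphs, and in particular in planar graphs, there are randomised strategies of ratio $k+O(k^{7/8}n^{1/12}+n^{2/3})$ and of ratio $n+O(n^{23/24})$. Hence the optimal randomised ratio on these graphs is $n+o(n)$ with no bound on the blocked edges, and $k+o(k)$ when $k\le n-3$ and $k/n^{2/3}\to\infty$.
\end{corollary}
\begin{proof}
These graphs have $O(n)$ edges and balanced separators of size $O(\sqrt n)$~\cite{AST}. Recursive separation as in~\cite{Fred} gives an $(r,O(n/\sqrt r))$-division for every $r\le n$. Take $r=\lceil n^{2/3}\rceil$, and let $m=\min(k,n)$. Theorem~\ref{th:division} with $\varepsilon=\min\{1/2,(n^{2/3}/m)^{1/8}\}$ gives the ratio $m+O(m^{7/8}n^{1/12}+n^{2/3})$. The lower bounds come from Westphal's graph, with pendant vertices added if needed.
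\end{proof}

If few edges are uncertain, we first compress the safe part of the graph. Let $\Phi$ be the ratio between the largest and smallest edge lengths. We use the distance-approximating minors of Chang and Conroy~\cite{CC}, in the following form. For every set $Y$ of vertices of a weighted $K_h$-minor-free graph, there is a weighted minor that contains $Y$, has $|Y|\cdot(\log(n\Phi)/\varepsilon)^{O(1)}$ vertices, and multiplies every distance within $Y$ by a factor between $1$ and $1+\varepsilon$.

\begin{corollary}\label{cor:u}
In $K_h$-minor-free graphs, for every $0<\varepsilon\le1/2$, a randomised strategy has ratio
\[
(1+\varepsilon)k+(u+1)^{2/3}\bigl(\log(n\Phi)/\varepsilon\bigr)^{O(1)} .
\]
In particular, there is a constant $C$ such that, with no bound on the blocked edges, the optimal randomised ratio is $u+o(u)$ for $u\ge\log^C(n\Phi)$.
\end{corollary}

The proof is in Appendix~\ref{app:u}.

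\appendix

\section{Remaining part of the proof of Theorem~\ref{th:general}}\label{app:g}

We show that $g(a)\le\gamma$ for $0<a<2$.

If $a\le1/2$, then $\omega=2$ on the range of integration, and $g(a)=2a\le1$. If $a\ge1$, then $aS(a)\le1$ and $(2a-r)/a\le1$, so
\[
g(a)\le1+\int_1^{4/3}(4-3r)\,dr=\frac76 .
\]
For $1/2\le a\le1$, put $D=2a-1$. Splitting the integral at $r=1$ gives
\[
g(a)=2a-\frac{D^2}a+\frac1a\int_0^{\min(D,1/3)}(D-z)(1-3z)\,dz .
\]
If $a\le2/3$, the integral equals $D^2(1-a)$, and $g(a)=1+D-D^2\le5/4$. If $a\ge2/3$, it equals $D/6-1/54$, and
\[
g(a)=\frac{13}3-2a-\frac{32}{27a}\ \le\ \frac{13}3-2\sqrt{\frac{64}{27}}=\gamma .
\]

\section{Proof of Corollary~\ref{cor:u}}\label{app:u}

Let $Y$ consist of $s$, $t$ and the endpoints of the uncertain edges. Apply the result of~\cite{CC} to each component of $G-U$ that meets $Y$, and put the edges of $U$ back. This gives a minor of $G$. Among parallel safe edges, keep a shortest one. Split each uncertain edge into two halves, one safe and one with the status of the original edge.

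The resulting graph $G'$ is simple and $K_h$-minor-free. It has $n'=(u+1)(\log(n\Phi)/\varepsilon)^{O(1)}$ vertices and at most $k$ blocked edges. The safe parts of $P$ join vertices of $Y$, so $G'$ has an open path from $s$ to $t$ of length at most $(1+\varepsilon)\,\opt$.

Traveller simulates the strategy of Theorem~\ref{th:division} on $G'$, with $r=\lceil n'^{2/3}\rceil$. Traveller waits at the last vertex of $Y$ visited by the simulation, until the simulation arrives at another one. Meanwhile, it can only learn the status of edges incident with the vertex where Traveller waits, which Traveller knows. Traveller then catches up, either along the corresponding uncertain edge or along a shortest safe path of $G$. This costs no more than the simulated walk.

The ratio is therefore at most $(1+O(\varepsilon))k+O(n'^{2/3}/\varepsilon^7)$, and rescaling $\varepsilon$ gives the stated bound. For the last claim, take $k=u$ and $\varepsilon=1/\log u$, and compare with Westphal's lower bound $u$.

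\end{document}
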